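\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[bookmarks=false]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generic uniqueness for 2D Euler]{Generic uniqueness of the 2D Euler equation on arbitrary finitely connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
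We study ideal incompressible flow in a finitely connected planar domain, bounded or not, with no regularity assumed of the boundary. We prove global existence, uniqueness and stability for a dense $G_\delta$ set, in the $L^1$ distance, of initial vorticities with any given bound, with no condition on sign or support. The same holds for vortex patches and in $L^1\cap L^p$ for $1\leq p<\infty$. The main step is to show that, after any compactly supported bounded initial vorticity is set to zero on a suitable set of arbitrarily small area, the remaining vorticity never reaches the boundary.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns ideal fluids in planar domains with singular boundary. Weak solutions with bounded vorticity exist in such domains in great generality. However a single obtuse corner destroys the log-Lipschitz regularity of the velocity, and with it the classical proof of uniqueness. All known uniqueness theorems restrict the geometry of the boundary, and many also restrict the sign or the support of the vorticity. We show that for generic initial vorticity none of these restrictions is needed.

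In a domain $\Omega\subset\R^2$, the velocity $u$ and the pressure $P$ satisfy
\begin{align}\label{eq:Euler}
u_t+(u\cdot\nabla)u=-\nabla P,\qquad \nabla\cdot u=0 \quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega.
\end{align}
We work with the vorticity $\w=\partial_{x_1}u_2-\partial_{x_2}u_1$, which obeys
\begin{align}\label{eq:vorticity}
\w_t+u\cdot\nabla\w=0 \quad\text{in }\Omega.
\end{align}
If $\Omega$ is simply connected then $u=\nabla^\perp\Delta^{-1}\w$, where $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\Delta$ is the Dirichlet Laplacian. In general one also prescribes the circulations around the obstacles and, in an exterior domain, the velocity at infinity. These are fixed once and for all.

On smooth domains, global well-posedness is due to Wolibner \cite{Wo33} and H\"older \cite{Ho33} for classical solutions, and to Yudovich \cite{Yu63} for bounded vorticity. A Lagrangian proof is given by Marchioro and Pulvirenti \cite{MaPu94}. For unbounded vorticity, examples of non-uniqueness in the plane have recently been constructed \cite{Ch26,Co26,HQSZ26}, while Galeati \cite{Ga26} proved well-posedness on $\R^2$ and $\mathbb{T}^2$ for a residual set of data.

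On singular domains, global weak solutions were obtained by Taylor \cite{Ta00} in the convex case, and by G\'erard-Varet and Lacave \cite{GeLa13,GeLa15} in bounded and exterior domains with finitely many obstacles of arbitrary shape. Uniqueness for all bounded vorticities is known when the boundary is $C^{1,1}$ apart from finitely many corners of angle at most $\pi/2$ \cite{BaDiTe13,LaMiWa14,DiTe15}. Agrawal and Nahmod \cite{AgNa23} proved it on a class of domains without corners which contains the $C^{1,\alpha}$ domains with $\alpha>1/2$. In their earlier work \cite{AgNa22}, which is our starting point, they proved uniqueness in an obtuse sector for non-negative vorticity supported on one side of the bisector.

A second line of work assumes that the vorticity is initially constant near the boundary. Uniqueness then follows if no particle reaches the boundary in finite time. This was carried out by Lacave \cite{La15}, Lacave and Zlato\v{s} \cite{LaZl19}, and Han and Zlato\v{s} \cite{HaZl21,HaZl22}. It covers convex domains and, for vorticity of one sign, certain Lipschitz domains with reentrant corners. The method has a sharp limitation: particles can reach a reentrant corner in finite time \cite{KiZl15,LaZl19}, and they can reach much milder singularities as well \cite{HaZl21}.

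We call a domain $\Omega\subsetneq\C$ \emph{admissible} if its complement in the Riemann sphere has finitely many components, none of which is a single point of $\C$. Every simply connected domain other than the plane is admissible. So are all bounded Lipschitz domains, and the exterior of finitely many airfoils or plates. Let $\Xs$ be any one of the following complete metric spaces:
\begin{enumerate}
\item[(a)] $\{f\in L^1(\Omega) : M_1\leq f\leq M_2\}$ with the $L^1$ distance, where $-\infty<M_1\leq0\leq M_2<\infty$;
\item[(b)] the vortex patches $\{\one_E : E\subset\Omega,\ \abs{E}<\infty\}$ with the $L^1$ distance;
\item[(c)] $L^1(\Omega)\cap L^p(\Omega)$ with its norm, where $1\leq p<\infty$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be admissible. There is a dense $G_\delta$ set $\Gs\subset\Xs$ with these properties.
\begin{enumerate}
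\item For every $\w_0\in\Gs$ the Euler equation has a solution $\w\in C(\R;\Xs)$ with initial vorticity $\w_0$. Every solution with this initial vorticity, on any time interval containing $0$, coincides with $\w$.
\item If $\w_n$ are any solutions on $[0,T)$ and $\w_n(0)\to\w_0\in\Gs$ in $\Xs$, then $\w_n\to\w$ in $C([0,T'];\Xs)$ for all $T'<T$. The same holds backward in time.
\item The maps $S_t:\w_0\mapsto\w(t)$ form a continuous group of homeomorphisms of $\Gs$.
\end{enumerate}
\end{thm}

The word solution is defined in \S\ref{sec:weak}, and means renormalized solution. Every weak solution with vorticity in $L^\infty_t(L^1\cap L^2)$ is of this kind, and in particular so is every Yudovich weak solution. Theorem \ref{thm:main} is a consequence of a more concrete statement, which resembles Lusin's theorem and applies to every datum.

\begin{thm}\label{thm:lusin}
Let $\Omega$ be admissible, $\w_0\in L^\infty(\Omega)$, $K_0\subset\Omega$ compact and $\ep>0$. There is a compact set $K\subset K_0$ with $\abs{K_0\setminus K}<\ep$ for which the following holds. The Euler equation with initial vorticity $\w_0\one_K$ has a Yudovich weak solution for all $t\in\R$, and it has no other solution on any time interval containing $0$. On each bounded time interval, the particles starting in $K$ remain in a compact subset of $\Omega$.
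\end{thm}

In particular, if $\Omega$ has finite area, then any bounded vorticity can be changed on a set of arbitrarily small area so that the solution becomes globally unique. We also obtain many classical solutions.

\begin{thm}\label{thm:smooth}
Let $\Omega$ be admissible, $0<T<\infty$ and $1\leq p<\infty$. The set of $\w_0\in C_c^\infty(\Omega)$ whose solution is smooth on $\Omega\times[-T,T]$, with vorticity supported in a compact subset of $\Omega$, is dense in $L^1(\Omega)\cap L^p(\Omega)$.
\end{thm}

To our knowledge these are the first global uniqueness results for a dense set of data which hold on all polygons, let alone on all Lipschitz or Jordan domains. In case (a) with $M_1<0<M_2$, the functions having one sign on a given disc form a closed nowhere dense set. Thus a generic element of $\Gs$ takes both signs in every disc, and satisfies none of the sign or support conditions above. For data in $\Gs$ in cases (a) and (b), any approximation scheme whose limit points are Yudovich weak solutions has only one limit point. This applies to the smooth domain approximations of \cite{GeLa13,AgNa22}.

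We stress what is not proved. We do not decide whether uniqueness holds for every bounded vorticity. The set $\Gs$ is large in the sense of Baire category for the stated metrics, and we make no claim about the $L^\infty$ norm or about random data.

The passage from a dense set of stable data to a residual set goes back to Orlicz \cite{Or32} and Lions \cite{Li98}, and was used for the Euler equation in \cite{Ga26}. There the dense set consists of the smooth data. On a singular domain smooth data do not give smooth solutions, and the whole difficulty is to find a dense set at all.

Here is the idea. Let $\rho$ be a function which tends to infinity at the boundary. In a simply connected domain one can think of the hyperbolic distance to a base point. A pointwise bound on $u\cdot\nabla\rho$, of the type used in \cite{LaZl19,HaZl21}, is false in general. But the integral of $\abs{u\cdot\nabla\rho}$ is conformally invariant, and it can be bounded on every admissible domain. As in Aizenman's avoidance argument \cite{Ai78}, it follows that the particles from a given compact set which reach $\{\rho>R\}$ before time $T$ occupy an area $O(T/R)$.

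It is natural to delete the vorticity carried by these particles. However this changes the velocity, and the new flow sends other particles to the boundary. As we have no stability estimate, repeated deletion could remove everything. The way out is easiest to see for finitely many particles. Give them weights $m=(m_1,\dots,m_n)\in[0,1]^n$, and let $r_j(m)$ be the largest value of $\rho$ visited by particle $j$ in the flow generated by these weights. A particle of weight zero is still advected. Take a continuous $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. If the $r_j$ are continuous, Brouwer's theorem solves
\begin{align*}
m_j=\chi\big(r_j(m)/R\big),\qquad j=1,\dots,n.
\end{align*}
For this $m$, every particle with positive weight stays in $\{\rho<2R\}$. Every particle which has lost weight reaches $\{\rho>R\}$ \emph{in that same flow}. So the bound $O(T/R)$ is needed only once. The initial vorticity is chosen here as a function of its own future.

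The proof for the Euler equation has four steps.

\smallskip
\emph{Step 1}: Bound the flux $u\cdot\nabla\rho$ in an integral sense (Lemma \ref{lem:flux}).

\smallskip
\emph{Step 2}: Show that a solution whose vorticity avoids the boundary is unique and stable among all solutions (Lemma \ref{lem:compact} and Proposition \ref{prop:unique}).

\smallskip
\emph{Step 3}: Solve the fixed point problem on $[-T,T]$ (Proposition \ref{prop:fixed}).

\smallskip
\emph{Step 4}: Use stability to replace the weight by an indicator function, to let $T\to\infty$, and to apply Baire's theorem.

\medskip
In \S\ref{sec:notation} we set up the Biot--Savart law and carry out Step 1. Weak solutions and their flows are studied in \S\ref{sec:weak}. The fixed point argument and the proofs of Theorems \ref{thm:lusin} and \ref{thm:smooth} are in \S\ref{sec:fixed}, and Theorem \ref{thm:main} is proved in \S\ref{sec:generic}. Two elementary lemmas are left to the appendix \S\ref{sec:appendix}.

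\section{Notation and Preliminaries}\label{sec:notation}

We identify $\R^2$ with $\C$ and write $\D$ for the unit disc. We put $\norm{f}_{L^1\cap L^\infty}=\norm{f}_1+\norm{f}_\infty$, and we use the increasing function $\phi(x)=x\max\{-\ln x,1\}$, with $\phi(0)=0$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on $\Omega$ and on the function $h$ fixed below. Further dependence is shown by subscripts. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $\abs{\chi'}\leq2$, and set $\chi(\infty)=0$.

Let $\{f,g\}=\nabla^\perp f\cdot\nabla g$. If $\Phi$ is conformal then $\{f\circ\Phi,g\circ\Phi\}=\abs{\Phi'}^2\{f,g\}\circ\Phi$, and so
\begin{align}\label{eq:conformal}
\int_U\abs{\{f\circ\Phi,g\circ\Phi\}}\,dx=\int_{\Phi(U)}\abs{\{f,g\}}\,dz.
\end{align}

From now on $\Omega$ is admissible. We call it \emph{exterior} if $\C\setminus\Omega$ is compact. By Koebe's theorem \cite[Chapter 15]{Con95} there is a conformal map $\Phi$ from $\Omega$, or from $\Omega\cup\{\infty\}$ in the exterior case, onto a domain $D$ obtained from $\D$ by removing $\ell\geq0$ disjoint closed discs contained in $\D$. In the exterior case we write $q=\Phi(\infty)$. Let $C_0$ be the unit circle and let $C_j=\{\abs{z-z_j}=r_j\}$, $1\leq j\leq\ell$, be the other boundary circles.

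Let $G_D$ be the Dirichlet Green's function, normalized by $\Delta G_D(\cdot,w)=\delta_w$. Since $D$ is smooth we have the standard bounds (see for instance the appendix of \cite{ILLS})
\begin{align}\label{eq:Green}
\abs{G_D(z,w)}\leq\frac1{2\pi}\ln\frac{2}{\abs{z-w}},\qquad \abs{\nabla_zG_D(z,w)}\lesssim\frac1{\abs{z-w}}.
\end{align}
Let $e_j$ be harmonic in $D$, equal to $1$ on $C_j$ and to $0$ on the other circles. The hydrodynamic Green's function \cite{Lin41} is
\begin{align*}
\Gamma_D(z,w)=G_D(z,w)+\sum_{i,j=1}^\ell a_{ij}e_i(z)e_j(w).
\end{align*}
The constants $a_{ij}$ are chosen so that $\Gamma_D(\cdot,w)$ has zero flux through $C_1,\dots,C_\ell$. Their values play no role below. For $x,y\in\Omega$ define
\begin{align*}
\Gamma(x,y)=\begin{cases}\Gamma_D(\Phi(x),\Phi(y))&\text{if $\Omega$ is not exterior,}\\ \Gamma_D(\Phi(x),\Phi(y))-\Gamma_D(\Phi(x),q)&\text{if $\Omega$ is exterior.}\end{cases}
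\end{align*}
We fix a harmonic function $h$ on $\Omega$ such that $h\circ\Phi^{-1}$ extends continuously to $\partial D$ and is constant on each $C_j$. In the exterior case we also require $\nabla h$ to be bounded near infinity. This function carries the circulations and the velocity at infinity, and it is constant if $\Omega$ is simply connected. With $k(x,y)=\nabla_x^\perp\Gamma(x,y)$, the Biot--Savart law reads
\begin{align}\label{eq:BS}
u[f]=v[f]+\nabla^\perp h,\qquad v[f](x)=\int_\Omega k(x,y)f(y)\,dy.
\end{align}
For bounded simply connected domains this is the law used in \cite{LaZl19,HaZl21}. For the sector it is the law identified in \cite[Lemma 3.3]{AgNa22}.

We first record the interior estimates. Let $k_0(x)=x^\perp/(2\pi\abs{x}^2)$ be the kernel of the plane.

\begin{lemma}\label{lem:velocity}
The function $k(x,y)-k_0(x-y)$ is smooth on $\Omega\times\Omega$. Let $K\subset\Omega$ be compact and let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $K$. Then each $x$-derivative of $k(x,y)-\eta(y)k_0(x-y)$ is bounded on $K\times\Omega$. Moreover:
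\begin{enumerate}
\item $\norm{v[f]}_{L^1(K)}\lesssim_K\norm{f}_1$ and $\norm{v[f]}_{L^2(K)}+\norm{\nabla v[f]}_{L^2(K)}\lesssim_K\norm{f}_1+\norm{f}_2$.
\item For $x,x'\in K$ we have $\abs{v[f](x)}\lesssim_K\norm{f}_{L^1\cap L^\infty}$ and
\begin{align*}
\abs{v[f](x)-v[f](x')}\lesssim_K\norm{f}_{L^1\cap L^\infty}\,\phi(\abs{x-x'}).
\end{align*}
\item Let $f_n$ be bounded in $L^1\cap L^\infty$ and converge weak-$*$ in $L^\infty$ to $f$. Suppose that for each $\delta>0$ there is a compact $L\subset\Omega$ with $\limsup_n\int_{\Omega\setminus L}\abs{f_n}\leq\delta$. Then $v[f_n]\to v[f]$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Gamma_D(z,w)-\frac1{2\pi}\ln\abs{z-w}$ is smooth on $D\times D$, and $(\Phi(x)-\Phi(y))/(x-y)$ is holomorphic and non-zero on $\Omega\times\Omega$. This proves the first claim, and also the second one for $y\in\supp\eta$. Let $K'$ be a compact neighborhood of $K$ near which $\eta=1$. For $y\notin\supp\eta$, the point $\Phi(y)$ stays at a fixed positive distance from $\Phi(K')$. By \eqref{eq:Green}, $\Gamma(\cdot,y)$ is then harmonic and bounded on $K'$ uniformly in $y$, and interior estimates give the second claim.

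Thus near $K$ the field $v[f]$ is the sum of $k_0*(\eta f)$ and a field each of whose derivatives is bounded by a multiple of $\norm{f}_1$. Parts (1) and (2) now follow from the usual estimates in the plane \cite[Chapter 8]{MaBe02}. In part (3), $k(x,\cdot)$ is locally integrable and is bounded outside a compact set, which gives pointwise convergence. Part (2) makes the convergence locally uniform.
\end{proof}

The next lemma is the only information about the boundary that we use.

\begin{lemma}\label{lem:flux}
There are a smooth function $\rho:\Omega\to[0,\infty)$ with compact sublevel sets and a constant $A$ such that, for all $f\in L^1(\Omega)$ and $\theta\in L^1(\Omega)\cap L^\infty(\Omega)$,
\begin{align}\label{eq:flux}
\int_\Omega\abs{\theta}\,\abs{u[f]\cdot\nabla\rho}\,dx\leq A(1+\norm{f}_1)\norm{\theta}_{L^1\cap L^\infty}.
\end{align}
\end{lemma}

\begin{proof}
Let $\mu_0(z)=z$ and $\mu_j(z)=r_j/(z-z_j)$ for $j\geq1$. Each $\mu_j$ maps $D$ conformally into $\D$ and maps $C_j$ onto the unit circle. Put $\sigma(z)=-\ln(1-\abs{z}^2)$, $\sigma_j=\sigma\circ\mu_j$ and $\sigma_*(z)=\ln(2/\abs{z-q})$. Define
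\begin{align*}
\rho_D=\sigma_0+\dots+\sigma_\ell+\sigma_*,\qquad \rho=\rho_D\circ\Phi,
\end{align*}
where $\sigma_*$ is omitted if $\Omega$ is not exterior. Then $\rho$ is smooth and non-negative, and its sublevel sets are compact. The main claim is that
\begin{align}\label{eq:claim}
\sup_{w\in D}\int_D\abs{\{\Gamma_D(\cdot,w),\rho_D\}}\,dz<\infty.
\end{align}
By \eqref{eq:Green}, $\int_D\abs{\nabla_z\Gamma_D(z,w)}\,dz$ is bounded uniformly in $w$. So it suffices to treat each $\sigma_j$ near $C_j$, and $\sigma_*$ near $q$.

\medskip
\noindent\textbf{Step 1:} Choose $\delta>0$ so small that the closed annulus $U=\{z\in\overline D:\dist(z,C_j)\leq2\delta\}$ does not meet the other circles. Let $U'=\{z\in D:\dist(z,C_j)<\delta\}$ and write
\begin{align*}
\Gamma_D(z,w)=G_j(z,w)+H_j(z,w),\qquad G_j(z,w)=G_\D(\mu_j(z),\mu_j(w)).
\end{align*}
By \eqref{eq:conformal} and Lemma \ref{lem:circles} we have $\int_{U'}\abs{\{G_j(\cdot,w),\sigma_j\}}\leq\pi/2$.

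For $z\in U\cap D$, the function $w\mapsto G_D(z,w)-G_j(z,w)$ is harmonic in $D$. It vanishes on $C_j$, and on the other circles it equals $-G_j(z,w)$, which is uniformly bounded. By the maximum principle $H_j$ is bounded on $U\times D$. As a function of $z$, $H_j$ is harmonic and is constant on $C_j$. Schwarz reflection therefore bounds its second $z$-derivatives on $U'$, uniformly in $w$. Its angular derivative about the center of $C_j$ vanishes on $C_j$, and so is $O(\dist(z,C_j))$ on $U'$. The function $\sigma_j$ is radial about that center, with $\abs{\nabla\sigma_j}\lesssim1/\dist(z,C_j)$. Hence $\{H_j(\cdot,w),\sigma_j\}$ is uniformly bounded on $U'$.

\medskip
\noindent\textbf{Step 2:} In the exterior case take a closed disc in $D$ centered at $q$. For $z$ in this disc, $H(z,w)=\Gamma_D(z,w)-\frac1{2\pi}\ln\abs{z-w}$ is uniformly bounded, again by the maximum principle in $w$. It is harmonic in $z$, so $\nabla_zH$ is uniformly bounded on a smaller disc, where $\nabla\sigma_*$ is integrable. The logarithmic term is handled by Lemma \ref{lem:circles}. This proves \eqref{eq:claim}.

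\medskip
\noindent\textbf{Step 3:} By \eqref{eq:conformal}, \eqref{eq:claim} and Fubini's theorem,
\begin{align*}
\int_\Omega\abs{v[f]\cdot\nabla\rho}\,dx\leq\int_\Omega\abs{f(y)}\int_\Omega\abs{\{\Gamma(\cdot,y),\rho\}}\,dx\,dy\lesssim\norm{f}_1.
\end{align*}
The reflection argument of Step 1 also shows that $\{h\circ\Phi^{-1},\rho_D\}$ is bounded on $D$, outside any neighborhood of $q$ in the exterior case. So by \eqref{eq:conformal}, $\{h,\rho\}$ is integrable on $\Omega$, or on each bounded part of $\Omega$ in the exterior case. In the latter case $\Phi$ is conformal at $\infty$, so that $\abs{\nabla\rho}\lesssim1/\abs{x}$ for large $x$, and $\{h,\rho\}$ is bounded there. In all cases $\{h,\rho\}\in L^1(\Omega)+L^\infty(\Omega)$, and \eqref{eq:flux} follows.
\end{proof}

\section{Weak Solutions}\label{sec:weak}

Below, $I$ always denotes a time interval containing $0$. Let $f,\theta\in L^\infty_{loc}(I;L^1\cap L^2)$ and $u=u[f]$. We say that $\theta$ is a \emph{weak solution} of $\theta_t+u\cdot\nabla\theta=0$ on $[0,T)$ with initial value $\theta_0$ if
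\begin{align}\label{eq:weak}
\int_0^T\!\!\int_\Omega\theta(\varphi_t+u\cdot\nabla\varphi)\,dx\,dt=-\int_\Omega\theta_0\,\varphi(\cdot,0)\,dx\qquad\forall\varphi\in C_c^\infty(\Omega\times[0,T)).
\end{align}
Negative times are treated in the same way. A \emph{Yudovich weak solution} of the Euler equation is a function $\w\in L^\infty_{loc}(I;L^1\cap L^\infty)$ which is a weak solution with $u=u[\w]$. The following notion makes sense for all integrable vorticities.

\begin{definition}
Let $f\in L^\infty_{loc}(I;L^1)$ and $u=u[f]$. A function $\theta\in C(I;L^1_{loc})\cap L^\infty_{loc}(I;L^1)$ is \emph{transported} by $u$ if
\begin{align}\label{eq:renorm}
\int_\Omega\beta(\theta(t))\varphi\,dx=\int_\Omega\beta(\theta(0))\varphi\,dx+\int_0^t\!\!\int_\Omega\beta(\theta)\,u\cdot\nabla\varphi\,dx\,ds
\end{align}
for all $t\in I$, all $\varphi\in C_c^\infty(\Omega)$ and all bounded continuous $\beta:\R\to\R$. A \emph{solution} of the Euler equation is a function $\w$ which is transported by $u[\w]$.
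\end{definition}

\subsection{Conservation and compactness}

The first lemma is the local theory of DiPerna and Lions \cite{DiLi89}.

\begin{lemma}\label{lem:DL}
Let $f,\theta\in L^\infty_{loc}(I;L^1\cap L^2)$ and $u=u[f]$. Then $\theta$ is a weak solution with initial value $\theta_0$ if and only if, after a change on a null set, it is transported by $u$ and $\theta(0)=\theta_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:velocity}, $u$ is divergence free and lies in $L^\infty_{loc}(I;H^1_{loc})$. Let $\theta$ be a weak solution and let $\theta_\delta$ be its mollification in space. The commutator lemma \cite[Lemma II.1]{DiLi89} states that $\partial_t\theta_\delta+u\cdot\nabla\theta_\delta\to0$ in $L^1_{loc}$. The chain rule for $\abs{\theta_\delta-\theta_{\delta'}}$ shows that $\theta_\delta$ is Cauchy in $C(I;L^1_{loc})$. The chain rule for $\beta(\theta_\delta)$ then gives \eqref{eq:renorm} when $\beta$ is $C^1$ with $\beta,\beta'$ bounded, and general $\beta$ follow by approximation. For the converse, take for $\beta$ the truncation $\beta_M(s)=\max\{-M,\min\{s,M\}\}$ and let $M\to\infty$.
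\end{proof}

The flux bound prevents any exchange of vorticity with the boundary.

\begin{lemma}\label{lem:conserve}
Let $\theta$ be transported by $u[f]$ on $I$, where $\norm{f(t)}_1\leq L$. Then $\theta(t)$ and $\theta(0)$ are equimeasurable for every $t\in I$. If $\theta(0)\in L^p$ with $1\leq p<\infty$, then $\theta\in C(I;L^p)$. Moreover for $M,R>0$,
\begin{align}\label{eq:tail}
\int_{\rho>2R}\abs{\beta_M(\theta(t))}\,dx\leq\int_{\rho>R}\abs{\theta(0)}\,dx+\frac{2A\abs{t}}{R}(1+L)(M+\norm{\theta(0)}_1).
\end{align}
\end{lemma}

\begin{proof}
Let $\beta$ be bounded and continuous with $\abs{\beta(s)}\leq\abs{s}$, and take $\varphi=\chi(\rho/R)$ in \eqref{eq:renorm}. By Lemma \ref{lem:flux},
\begin{align}\label{eq:cut}
\Big|\int_\Omega\big[\beta(\theta(t))-\beta(\theta(0))\big]\chi(\rho/R)\,dx\Big|\leq\frac{2A\abs{t}}{R}(1+L)\Big(\norm{\beta}_\infty+\sup_{s}\norm{\theta(s)}_1\Big),
\end{align}
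where $s$ ranges between $0$ and $t$. Letting $R\to\infty$ gives $\int\beta(\theta(t))=\int\beta(\theta(0))$. Hence the two functions have the same distribution on $\R\setminus\{0\}$, and all $L^p$ norms are conserved. Continuity in $L^1_{loc}$ together with constancy of the $L^p$ norm gives continuity in $L^p$. Finally take $\beta=\abs{\beta_M}$. As $\int\beta(\theta(t))$ is constant, \eqref{eq:cut} also holds with $1-\chi(\rho/R)$ in place of $\chi(\rho/R)$, and this gives \eqref{eq:tail}.
\end{proof}

In particular a solution with bounded initial vorticity is a Yudovich weak solution.

\begin{lemma}\label{lem:compact}
Let $I$ be compact and let $\w_n$ be solutions on $I$ with $\w_n(0)=f_n+g_n$. Suppose that $\abs{f_n}\leq F$ for some $F\in L^1\cap L^\infty$, that $f_n\to\w_0$ weak-$*$ in $L^\infty$, and that $\norm{g_n}_1\to0$. Then there is a solution $\w$ on $I$ with $\w(0)=\w_0$ such that, along a subsequence:
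\begin{enumerate}
\item If all $g_n=0$, then $u[\w_n(t)]\to u[\w(t)]$ locally uniformly, for every $t\in I$.
\item If all $f_n=\w_0$, then $\w_n\to\w$ in $C(I;L^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\norm{F}_\infty$ and $b_n=\beta_M(\w_n)$. By Lemma \ref{lem:conserve} the norms $\norm{\w_n(t)}_1$ are uniformly bounded, and
\begin{align}\label{eq:trunc}
\norm{\w_n(t)-b_n(t)}_1=\int_\Omega(\abs{\w_n(0)}-M)_+\,dx\leq\norm{g_n}_1.
\end{align}
Also $\abs{b_n(0)-f_n}\leq\abs{g_n}$. By \eqref{eq:renorm} and Lemma \ref{lem:velocity}(1), the functions $t\mapsto\int b_n(t)\varphi$ are uniformly Lipschitz for each $\varphi\in C_c^\infty(\Omega)$. Passing to a subsequence, we find a weak-$*$ continuous function $\w$, bounded in $L^1\cap L^\infty$ and with $\w(0)=\w_0$, such that $b_n(t_n)\to\w(t)$ weak-$*$ whenever $t_n\to t$. From \eqref{eq:tail} we get
\begin{align}\label{eq:tight}
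\lim_{R\to\infty}\limsup_{n\to\infty}\,\sup_{t\in I}\int_{\rho>R}\abs{b_n(t)}\,dx=0.
\end{align}
By Lemma \ref{lem:velocity}(3), $u[b_n(t)]\to u[\w(t)]$ locally uniformly for every $t$. By \eqref{eq:trunc} and Lemma \ref{lem:velocity}(1), $u[\w_n(t)]-u[b_n(t)]\to0$ in $L^1_{loc}$. We can therefore pass to the limit in \eqref{eq:renorm} with $\beta=\beta_M$. Thus $\w$ is a Yudovich weak solution, and it is a solution by Lemma \ref{lem:DL}. If $g_n=0$ then $b_n=\w_n$, which proves (1).

If $f_n=\w_0$ then $b_n(0)\to\w_0$ in $L^2$. For $t_n\to t$, Lemma \ref{lem:conserve} gives
\begin{align*}
\norm{b_n(t_n)}_2=\norm{b_n(0)}_2\to\norm{\w_0}_2=\norm{\w(t)}_2.
\end{align*}
Hence $b_n(t_n)\to\w(t)$ strongly in $L^2$. By \eqref{eq:tight} and \eqref{eq:trunc}, $\w_n(t_n)\to\w(t)$ in $L^1$. As $\w\in C(I;L^1)$, this proves (2).
\end{proof}

\subsection{Properties of the flow}

Let $I$ be compact, $f\in L^\infty(I;L^1\cap L^\infty)$ and $u=u[f]$. By Lemma \ref{lem:velocity}, $u$ is locally bounded and log-Lipschitz in space, uniformly in time. So the equation
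\begin{align*}
X(a,t)=a+\int_0^tu(X(a,s),s)\,ds
\end{align*}
has a unique solution for each $a\in\Omega$, which exists until it leaves every compact subset of $\Omega$. The map $X(\cdot,t)$ is a measure preserving homeomorphism from the open set on which it is defined onto its image. These facts are standard in the plane \cite[Chapter 8]{MaBe02}, and one reduces to that case by cutting off the stream function.

We say that $u$ \emph{confines} a compact set $K\subset\Omega$ on $I$ if every trajectory starting in $K$ exists on all of $I$. By Lemma \ref{lem:ODE}, $X(K\times I)$ is then compact, and $u$ also confines some compact neighborhood of $K$. For bounded $\theta_0$ vanishing outside $K$, we write $\theta_0\circ X^{-1}$ for the function equal to $\theta_0(a)$ at $(X(a,t),t)$, $a\in K$, and to zero elsewhere. A change of variables shows that it is transported by $u$.

\begin{lemma}\label{lem:lagrange}
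Let $\w$ be a solution on a compact interval $I$. Suppose that $\w(0)$ is bounded and vanishes outside a compact set $K$ which $u[\w]$ confines. Then $\w=\w(0)\circ X^{-1}$.
\end{lemma}

\begin{proof}
The difference of the two sides is a bounded, integrable weak solution of the linear equation with velocity $u[\w]$, with zero initial value. It vanishes by Lemmas \ref{lem:DL} and \ref{lem:conserve}.
\end{proof}

We call a solution \emph{interior} if at each time its vorticity is bounded and has compact support in $\Omega$. Uniqueness of such solutions follows by localizing the argument of \cite{MaPu94}, as was done in \cite{La15} and \cite[Proposition 3.2]{LaZl19}. We give the proof in our setting.

\begin{prop}\label{prop:unique}
Let $\w$ be an interior solution and $\w'$ any solution on $I$, with $\w(0)=\w'(0)$. Then $\w=\w'$.
\end{prop}

\begin{proof}
The set of times at which $\w(t)=\w'(t)$ is closed. To see that it is open in $I$, it suffices by translation to prove equality near $t=0$. Let $K$ be the support of $\w(0)$ and let $K_1\subset\Omega$ be a compact neighborhood of $K$. Both velocities $u,u'$ are bounded on $K_1$. Hence for a short time both flows $X,X'$ keep $K$ inside $K_1$, and Lemma \ref{lem:lagrange} applies to both solutions. Put
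\begin{align*}
E(t)=\sup_{a\in K}\abs{X(a,t)-X'(a,t)}.
\end{align*}
For $x\in K_1$ we have
\begin{align*}
u(x,t)-u'(x,t)=\int_K\big[k(x,X(b,t))-k(x,X'(b,t))\big]\w(b,0)\,db.
\end{align*}
Constants below depend on $K_1$ and $\w(0)$. By Lemma \ref{lem:velocity}, the smooth part of $k$ contributes $O(E)$. For the part $k_0$, consider first those $b$ with $\abs{x-X(b,t)}\leq2E$. Then $\abs{x-X'(b,t)}\leq3E$, and as both flows preserve measure, each of the two terms contributes $O(E)$. For the other $b$,
\begin{align*}
\abs{k_0(x-X)-k_0(x-X')}=\frac{\abs{X-X'}}{2\pi\abs{x-X}\abs{x-X'}}\leq\frac{E}{\pi\abs{x-X}^2},
\end{align*}
and the integral of this is $O(\phi(E))$. Together with Lemma \ref{lem:velocity}(2) we obtain
\begin{align*}
E(t)\leq C\Big|\int_0^t\phi(E(s))\,ds\Big|.
\end{align*}
Osgood's lemma gives $E=0$, and so $\w=\w'$ near $t=0$.
\end{proof}

\section{Fixed Point Argument}\label{sec:fixed}

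We now come to the central step.

\begin{prop}\label{prop:fixed}
Let $K_0\subset\Omega$ be compact and let $\w_0$ be bounded and vanish outside $K_0$. Let $T>0$ and $R>R_0:=\max_{K_0}\rho$. Then there are a compact set $K_*\subset K_0$, a measurable function $m:\Omega\to[0,1]$ vanishing outside $K_*$, and a solution $\w$ on $[-T,T]$ with $\w(0)=m\w_0$, such that $u[\w]$ confines $K_*$ and
\begin{align}\label{eq:loss}
\abs{\{a\in K_0:m(a)<1\}}\leq\frac{2AT(1+\norm{\w_0}_1)(1+\abs{K_0})}{R-R_0}.
\end{align}
\end{prop}

\begin{proof}
Let $I=[-T,T]$. Let $\mathcal{K}$ be the set of $f\in L^\infty(\Omega\times I)$ such that
\begin{align*}
\abs{f}\leq\norm{\w_0}_\infty,\qquad f=0\text{ on }\{\rho>2R\},\qquad\norm{f(t)}_1\leq\norm{\w_0}_1\text{ for a.e. }t.
\end{align*}
This set is non-empty, bounded, closed and convex in $L^2(\Omega\times I)$. Hence it is compact and metrizable in the weak topology of $L^2$.

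\medskip
\noindent\textbf{Step 1:} For $f\in\mathcal{K}$ let $X_f$ be the flow of $u[f]$. For $a\in K_0$ put
\begin{align*}
r_f(a)=\sup_{t\in I}\rho(X_f(a,t))\in[0,\infty],
\end{align*}
where the supremum is over the times at which the trajectory exists. Since $\rho$ has compact sublevel sets, $r_f(a)<\infty$ exactly when the trajectory exists on all of $I$.

We claim that $(f,a)\mapsto r_f(a)$ is continuous from $\mathcal{K}\times K_0$ to $[0,\infty]$. Let $f_n\to f$ weakly and $a_n\to a$. The $f_n$ are uniformly bounded and $k(x,\cdot)$ is integrable on $\{\rho\leq2R\}$. Hence
\begin{align*}
\int_0^tu[f_n](x,s)\,ds\to\int_0^tu[f](x,s)\,ds\qquad\text{for all }x\in\Omega,\ t\in I.
\end{align*}
If $r_f(a)<\infty$, Lemma \ref{lem:ODE} shows that $X_{f_n}(a_n,\cdot)\to X_f(a,\cdot)$ uniformly on $I$, so $r_{f_n}(a_n)\to r_f(a)$. If $r_f(a)=\infty$, then for any $N$ there is a compact subinterval containing $0$ on which $X_f(a,\cdot)$ exists and $\rho$ exceeds $N$ at some time. Lemma \ref{lem:ODE} on this subinterval gives $r_{f_n}(a_n)>N$ for large $n$. This proves the claim.

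\medskip
\noindent\textbf{Step 2:} Define $m_f=\chi(r_f/R)$ on $K_0$ and $m_f=0$ elsewhere. This function vanishes outside the compact set $K_f=\{a\in K_0:r_f(a)\leq2R\}$, which $u[f]$ confines. Put
\begin{align*}
\mathcal{T}f=(m_f\w_0)\circ X_f^{-1}.
\end{align*}
The trajectories from $K_f$ stay in $\{\rho\leq2R\}$ and the flow preserves measure, so $\mathcal{T}f\in\mathcal{K}$. For $\varphi\in C_c(\Omega\times I)$ we have
\begin{align*}
\int_I\!\int_\Omega(\mathcal{T}f)\,\varphi\,dx\,dt=\int_I\!\int_{K_0}m_f(a)\,\w_0(a)\,\varphi(X_f(a,t),t)\,da\,dt,
\end{align*}
where the integrand is zero if $m_f(a)=0$. Let $f_n\to f$ weakly. If $r_f(a)<\infty$ the integrand converges by Step 1. If $r_f(a)=\infty$ then $m_{f_n}(a)=m_f(a)=0$ for large $n$. By dominated convergence, $\mathcal{T}:\mathcal{K}\to\mathcal{K}$ is weakly continuous.

By the Schauder--Tychonoff theorem, $\mathcal{T}$ has a fixed point $f$. Put $\w=\mathcal{T}f$, $m=m_f$ and $K_*=K_f$. Then $\w$ is transported by $u[f]$, and $u[f]=u[\w]$ for a.e.\ time. So $\w$ is a solution with $\w(0)=m\w_0$, and its velocity $u$ confines $K_*$.

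\medskip
\noindent\textbf{Step 3:} Let $Z_t$ be the set of $a\in K_0$ whose trajectory exists at time $t$. If $a\in K_0$ and $m(a)<1$, then $r_f(a)>R$ while $\rho(a)\leq R_0$. Therefore
\begin{align*}
R-R_0\leq\int_I\one_{Z_t}(a)\,\abs{u\cdot\nabla\rho}(X_f(a,t),t)\,dt.
\end{align*}
Integrating in $a$ and using that the flow preserves measure, we get
\begin{align*}
(R-R_0)\,\abs{\{a\in K_0:m(a)<1\}}\leq\int_I\int_{X_f(Z_t,t)}\abs{u\cdot\nabla\rho}\,dx\,dt.
\end{align*}
The set $X_f(Z_t,t)$ has area at most $\abs{K_0}$. Lemma \ref{lem:flux}, applied with $\theta$ its indicator function, gives \eqref{eq:loss}.
\end{proof}

Letting $R\to\infty$ and using Lemma \ref{lem:compact}, we see in particular that every bounded, compactly supported initial vorticity has a solution on $[-T,T]$.

Let $K\subset\Omega$ be compact and let $f$ be bounded and vanish outside $K$. We call the pair $(K,f)$ \emph{$T$-safe} if there is a solution on $[-T,T]$ with initial vorticity $f$ whose velocity confines $K$. This solution is interior by Lemma \ref{lem:lagrange}, and so it is unique by Proposition \ref{prop:unique}. A $T$-safe pair remains so if $K$ is replaced by a small compact neighborhood, or by a compact subset outside which $f$ vanishes.

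\begin{lemma}\label{lem:safe}
Let $(K,f)$ be $T$-safe. Let $f_n$ be uniformly bounded, vanish outside $K$, and converge weak-$*$ to $f$. Then $(K,f_n)$ is $T$-safe for all large $n$.
\end{lemma}

\begin{proof}
Let $\w$ be the solution for $f$, and let $\w_n$ be any solutions on $[-T,T]$ with $\w_n(0)=f_n$. If the claim fails, then along a subsequence there are points $a_n\in K$ whose trajectories under $u[\w_n]$ do not exist on all of $[-T,T]$. We may assume $a_n\to a\in K$. By Lemma \ref{lem:compact}(1) and the uniqueness of $\w$, along a further subsequence $u[\w_n(t)]\to u[\w(t)]$ locally uniformly for each $t$. These fields are uniformly bounded on compact sets, so their time integrals converge too. As $u[\w]$ confines $K$, this contradicts Lemma \ref{lem:ODE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lusin}]
In this proof we call a compact set $L\subset K_0$ $T$-safe if the pair $(L,\w_0\one_L)$ is $T$-safe.

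\medskip
\noindent\textbf{Step 1:} We show that for every compact $L\subset K_0$ and all $T,\delta>0$, there is a $T$-safe compact set $L'\subset L$ with $\abs{L\setminus L'}<\delta$. We may assume $L$ is non-empty. Apply Proposition \ref{prop:fixed} to $L$ and $\w_0\one_L$ with $R$ large. This gives a $T$-safe pair $(K_*,m\w_0)$ with $K_*\subset L$ and $\int m>\abs{L}-\delta$.

Divide the plane into squares $Q$ of side $1/n$. For each square meeting $K_*$ we have $\int_Qm\leq\abs{Q\cap K_*}$. So we can choose a compact subset of $Q\cap K_*$ whose area differs from $\int_Qm$ by at most $n^{-3}$. Let $L_n$ be the union of these $O(n^2)$ sets. Then $\one_{L_n}\to m$ weak-$*$, so that $\w_0\one_{L_n}\to m\w_0$ weak-$*$ and $\abs{L_n}\to\int m$. By Lemma \ref{lem:safe} we can take $L'=L_n$ with $n$ large.

\medskip
\noindent\textbf{Step 2:} If $L$ is $T$-safe, there is $\delta>0$ such that every compact $L'\subset L$ with $\abs{L\setminus L'}\leq\delta$ is $T$-safe. Otherwise there are compact sets $L_n\subset L$ which are not $T$-safe and satisfy $\w_0\one_{L_n}\to\w_0\one_L$ in $L^1$. This contradicts Lemma \ref{lem:safe}.

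\medskip
\noindent\textbf{Step 3:} We construct compact sets $K_0\supset K_1\supset K_2\supset\cdots$ inductively. By Step 1, choose a $j$-safe set $K_j\subset K_{j-1}$ with
\begin{align*}
\abs{K_{j-1}\setminus K_j}<2^{-j}\min\{\ep,\delta_1,\dots,\delta_{j-1}\},
\end{align*}
and let $\delta_j$ be the number given by Step 2 for $K_j$ and $T=j$. Put $K=\bigcap_jK_j$. Then $\abs{K_0\setminus K}<\ep$ and $\abs{K_j\setminus K}\leq\delta_j$ for all $j\geq1$. Hence $K$ is $j$-safe for every $j$.

By Proposition \ref{prop:unique}, the corresponding solutions on the intervals $[-j,j]$ agree with one another. They define an interior solution on $\R$ whose velocity confines $K$ on each compact time interval. The same proposition shows that there is no other solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Bounded, compactly supported functions are dense in $L^1\cap L^p$. By Theorem \ref{thm:lusin} it therefore suffices to approximate $f$ when $(K,f)$ is $T$-safe. We may enlarge $K$ so that $\supp f$ lies in its interior. Let $f_n\in C_c^\infty(\Omega)$ be mollifications of $f$. They converge to $f$ in $L^1\cap L^p$, and by Lemma \ref{lem:safe} the pair $(K,f_n)$ is $T$-safe for large $n$. The solution is then $\w=f_n\circ X^{-1}$, and it is supported in a compact subset of $\Omega$.

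Smoothness follows from the usual bootstrap. After cutting off the velocity away from $X(K\times[-T,T])$, the flow and its inverse are H\"older continuous. Thus $\w\in L^\infty_tC^\alpha$ for some $\alpha\in(0,1)$. If $\w\in L^\infty_tC^{j,\alpha}$, then Lemma \ref{lem:velocity} and the Schauder estimates give $u\in L^\infty_tC^{j+1,\alpha}_{loc}$. The flow, its inverse and $\w$ then lie in $L^\infty_tC^{j+1,\alpha}_{loc}$. Time derivatives are obtained from $\w_t=-u\cdot\nabla\w$ and $u_t=v[\w_t]$.
\end{proof}

\section{Generic Uniqueness}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:conserve}, any solution on $I$ with initial vorticity in $\Xs$ belongs to $C(I;\Xs)$. Let $\Ds$ be the set of $f\in\Xs$ which have an interior solution on $\R$.

\medskip
\noindent\textbf{Step 1:} The bounded, compactly supported elements of $\Xs$ are dense in $\Xs$, and $\Xs$ is stable under multiplication by indicator functions. So $\Ds$ is dense by Theorem \ref{thm:lusin}. It is also invariant: if $\w$ is the solution for $f\in\Ds$, then $\w(t)\in\Ds$ for all $t$.

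\medskip
\noindent\textbf{Step 2:} Let $f\in\Ds$ have the solution $\w$. Let $\w_n$ be solutions on a compact interval $I$ with $\w_n(0)\to f$ in $\Xs$. We claim that $\w_n\to\w$ in $C(I;\Xs)$.

Apply Lemma \ref{lem:compact}(2) with $f_n=f$ and $g_n=\w_n(0)-f$. By Proposition \ref{prop:unique}, every subsequence of $\w_n$ has a further subsequence converging to $\w$ in $C(I;L^1)$. This settles cases (a) and (b). In case (c), for $t_n\to t$ we have in addition
\begin{align*}
\norm{\w_n(t_n)}_p=\norm{\w_n(0)}_p\to\norm{f}_p=\norm{\w(t)}_p.
\end{align*}
Together with convergence in measure this gives $\w_n(t_n)\to\w(t)$ in $L^p$, and the claim follows.

\medskip
\noindent\textbf{Step 3:} Let $N\geq1$ be an integer and let $I\ni0$ be a compact interval with rational endpoints. Let $U_{N,I}$ be the set of $f\in\Xs$ having a neighborhood $V$ with the following property: any two solutions on $I$ with initial vorticities in $V$ are within distance $1/N$ of each other in $C(I;\Xs)$. This set is open by definition, and it contains $\Ds$ by Step 2. Hence
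\begin{align*}
\Gs_0=\bigcap_{N,I}U_{N,I}
\end{align*}
is a dense $G_\delta$ subset of $\Xs$.

Let $\w_0\in\Gs_0$. Choose $f_n\in\Ds$ with $f_n\to\w_0$, and let $\w_n$ be their solutions. By the definition of $\Gs_0$, the sequence $\w_n$ is Cauchy in $C(I;\Xs)$ for each such $I$. Call the limit $\w\in C(\R;\Xs)$. By Lemma \ref{lem:velocity}(1), $u[\w_n]\to u[\w]$ in $C(I;L^1_{loc})$. Also $\beta(\w_n)\to\beta(\w)$ boundedly and locally in measure. Hence \eqref{eq:renorm} passes to the limit, and $\w$ is a solution with $\w(0)=\w_0$.

The definition of $\Gs_0$ now shows that any solutions whose initial vorticities converge to $\w_0$ must converge to $\w$, on each rational interval $I$ on which they are defined. This proves (2) for $\w_0\in\Gs_0$. Taking a constant sequence and using continuity in time proves (1). We write $S_t\w_0=\w(t)$.

\medskip
\noindent\textbf{Step 4:} Let $\Gs$ be the set of $f\in\Gs_0$ such that $S_tf\in\Gs_0$ for all $t\in\R$. It is the countable intersection, over $j$, $N$ and $I$, of the sets
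\begin{align*}
\{f\in\Gs_0:S_tf\in U_{N,I}\text{ for all }\abs{t}\leq j\}.
\end{align*}
Each of these is relatively open in $\Gs_0$. Indeed the orbit segment is a compact subset of the open set $U_{N,I}$, and it depends continuously on $f$ by Step 3. Thus $\Gs$ is a $G_\delta$ subset of $\Xs$. It contains $\Ds$ by Step 1, and so it is dense.

For $f\in\Gs$, uniqueness gives $S_t(S_sf)=S_{t+s}f\in\Gs_0$ for all $s,t$. Hence $S_sf\in\Gs$ and the group law holds. Joint continuity of $(t,f)\mapsto S_tf$ follows from (2) and continuity in time. This proves (3).
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove the two elementary facts used above.

\begin{lemma}\label{lem:circles}
Let $\sigma(z)=-\ln(1-\abs{z}^2)$. For all $w\in\D$ and $w'\in\C$,
\begin{align*}
\int_\D\abs{\{G_\D(\cdot,w),\sigma\}}\,dz\leq\frac\pi2,\qquad\int_\C\big|\{\ln\abs{\,\cdot-w'},\ln\abs{\,\cdot\,}\}\big|\,dz\leq\pi^2.
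\end{align*}
\end{lemma}

\begin{proof}
If $g$ is radial, then polar coordinates give $\int\abs{\{f,g\}}\,dz=\int V(r)\abs{g'(r)}\,dr$, where $V(r)$ is the total variation of $f$ along the circle $\abs{z}=r$.

We have $G_\D(z,w)=-\gamma(d(z,w))$, where $d$ is the hyperbolic distance and $\gamma(s)=\frac1{2\pi}\ln\coth(s/2)$. Put $s=d(0,z)=\ln\frac{1+r}{1-r}$ and $s_0=d(0,w)$. Along the circle, $d(z,w)$ increases from $\abs{s-s_0}$ to $s+s_0$ and then decreases back. Therefore $V=2[\gamma(\abs{s-s_0})-\gamma(s+s_0)]$. Since $\sigma'(r)=2r/(1-r^2)\leq ds/dr$, the first integral is at most
\begin{align*}
2\int_0^\infty\big[\gamma(\abs{s-s_0})-\gamma(s+s_0)\big]\,ds=4\int_0^{s_0}\gamma(s)\,ds\leq4\int_0^\infty\gamma(s)\,ds=\frac\pi2.
\end{align*}
The second integral vanishes if $w'=0$. Otherwise we may assume by scaling that $\abs{w'}=1$, and it equals
\begin{align*}
2\int_0^\infty\ln\frac{r+1}{\abs{r-1}}\,\frac{dr}{r}=\pi^2.
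\end{align*}
\end{proof}

\begin{lemma}\label{lem:ODE}
Let $I$ be compact and let $f_n,f$ be bounded in $L^\infty(I;L^1\cap L^\infty)$. Let $X_n,X$ be the flows of $u_n=u[f_n]$ and $u=u[f]$. Suppose that
\begin{align}\label{eq:timeint}
\int_0^tu_n(x,s)\,ds\to\int_0^tu(x,s)\,ds\qquad\text{for all }x\in\Omega,\ t\in I.
\end{align}
If $a_n\to a\in\Omega$ and $X(a,\cdot)$ exists on $I$, then $X_n(a_n,\cdot)$ exists on $I$ for large $n$ and converges uniformly to $X(a,\cdot)$.
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the compact curve $X(a,I)$. By Lemma \ref{lem:velocity}, the fields $\zeta u_n$ and $\zeta u$ are uniformly bounded and log-Lipschitz on $\R^2$. Let $Y_n$ be the trajectory of $\zeta u_n$ starting at $a_n$. These curves are uniformly Lipschitz, so every subsequence has a further subsequence converging uniformly to some $Y$.

Approximate $Y$ uniformly by step functions. Using the common modulus of continuity of the fields together with \eqref{eq:timeint}, we get
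\begin{align*}
\int_0^t(\zeta u_n)(Y_n(s),s)\,ds\to\int_0^t(\zeta u)(Y(s),s)\,ds.
\end{align*}
Thus $Y$ is the trajectory of $\zeta u$ starting at $a$, which is $X(a,\cdot)$. Hence the whole sequence $Y_n$ converges uniformly to $X(a,\cdot)$. For large $n$ it stays in the region where $\zeta=1$, and so $Y_n=X_n(a_n,\cdot)$.
\end{proof}

\end{document}
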